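\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\cu}{cu}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\w}{w}
\renewcommand{\neg}{\operatorname{neg}}
\newcommand{\Aff}{\widetilde{\mathfrak S}^{\pm}_n}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Affine signed permutations by cycles and crossings]
{Enumeration of affine signed permutations\\ by cycles and crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

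\begin{document}

\begin{abstract}
Cycle-alternating signed permutations are counted by the Springer numbers. Josuat-Vergès refined this count by two $J$-fractions, one for the cycles and one for the crossings.

We show that both are specializations of a single $J$-fraction, which follows cycles and crossings together over the whole affine Weyl group of type $C$. It is the $J$-fraction of the Askey--Wilson polynomials, with all four parameters free. The weights are monomials in which certain crossings, the curls, are distinguished. We prove that these weights can be replaced with HOMFLY polynomials, and we obtain a permutation model for the exclusion process with four boundary rates.
\end{abstract}

\maketitle

\section{Introduction}

A classical expansion of Stieltjes says that the polynomials defined by $\sum_n Q_n^{(a)}(t)z^n/n!=(\cos z-t\sin z)^{-a}$ have an ordinary generating function of the form
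\[
\mathfrak J(b_h,\lambda_h)=\cfrac{1}{1-b_0z-\cfrac{\lambda_1z^2}{1-b_1z-\cfrac{\lambda_2z^2}{\ddots}}}.
\]
At $a=t=1$ they are the Springer numbers. Josuat-Vergès \cite{JV} explained this expansion with the set $\mathcal C_n$ of cycle-alternating signed permutations. Counting cycles and negative entries, he proved by a bijection that
\begin{equation}\label{jv1}
\sum_{n\ge0}z^n\sum_{\pi\in\mathcal C_n}a^{\cyc(\pi)}t^{\neg(\pi)}
=\mathfrak J\big((2h+a)t,\ h(h-1+a)(1+t^2)\big).
\end{equation}
Counting crossings instead of cycles, and writing $[h]=(1-q^h)/(1-q)$, he also obtained
\begin{equation}\label{jv2}
\sum_{n\ge0}z^n\sum_{\pi\in\mathcal C_n}q^{\cro(\pi)}t^{\neg(\pi)}
=\mathfrak J\big(tq^h([h]+[h+1]),\ [h]^2(1+t^2q^{2h-1})\big).
\end{equation}
He defined polynomials $Q_n^{(a)}(t,q)$ that interpolate between the two, but gave no permutation model for them.

Corteel, Josuat-Vergès and Kim \cite{CJK} extended \eqref{jv2} to all signed permutations, still without cycles. For unsigned permutations, there are very general continued fractions due to Sokal and Zeng \cite{SZ} and to Deb and Sokal \cite{DS}; those that count cycles follow only a part of the crossings. Pan and Zeng \cite{PZ} follow all the crossings, with records in place of cycles. The orthogonal polynomials behind \eqref{jv1} and \eqref{jv2} belong to the Askey scheme, at the top of which are the Askey--Wilson polynomials \cite{AW}. The moments of the latter have been described with staircase tableaux \cite{CW,CSSW}, with lecture hall graphs \cite{CJKK}, and with matchings, either before normalization \cite{KS} or for a subfamily with two parameters \cite{Cho}. We know of no earlier description of the general moments by cycles and crossings of permutations.

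Our main result, Theorem~\ref{main}, is such a description. With statistics defined in Section~\ref{sec:perm}, it says that the sum of
\[
[a]^{\cyc(\pi)}\,q^{\cro(\pi)+(a-1)\cu(\pi)}\;t^{\neg(\pi)}s^{\neg'(\pi)}\;u^{\dr(\pi)}v^{\df(\pi)}f^{\fix(\pi)}
\]
over all \emph{affine} signed permutations of size $n$ is, up to an affine change of the variable, the $n$th Askey--Wilson moment with parameters $(t,s,A,B)$. Here $AB=q^a$ and $A+B=-u-v$, so the four parameters are arbitrary. Along with it we obtain:
\begin{itemize}
\item A common refinement of \eqref{jv1} and \eqref{jv2}. For $s=u=v=f=0$ the sum is over $\mathcal C_n$ and equals $Q_n^{(a)}(t,q)$. Its terms become those of \eqref{jv1} at $q=1$, and those of \eqref{jv2} at $a=1$.
\item A bijective proof of the $J$-fraction for all finite signed permutations, which is the case $s=0$ (Corollary~\ref{finite}).
\item A permutation model for the open exclusion process (Corollary~\ref{asep}).
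\item A second model that does not need the auxiliary statistic $\cu$, where each permutation is weighted by the HOMFLY polynomial of its arch diagram (Theorem~\ref{homfly}).
\end{itemize}

\medskip

Section~\ref{sec:ser} prepares the algebraic side. Section~\ref{sec:perm} contains the main theorem and the bijection that proves it. Section~\ref{sec:link} deals with links.

\section{Derivative series}\label{sec:ser}

This section arranges classical material in the form that we need. The operators come from the recurrence of the Al-Salam--Chihara polynomials, and similar ones are used for the exclusion process \cite{ED,USW}.

\subsection{Definitions}
Let $q,\alpha,u,v,f$ be indeterminates, and put
\[
r=1-(1-q)\alpha,\qquad \kappa=u+v,\qquad \theta(y)=1+\kappa y+ry^2 .
\]
One should think of $\alpha=[a]$ and $r=q^a$. Accordingly we write
\[
[h+a]=\alpha+r[h]=\frac{1-rq^h}{1-q}.
\]
Let $(y)_k=\prod_{j=0}^{k-1}(1-yq^j)$ and $(y,y',\dots)_k=(y)_k(y')_k\cdots$. Define
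\[
g_k=\prod_{j=1}^k\frac{[j-1+a]}{[j]}=\frac{(r)_k}{(q)_k},\qquad G(y)=\sum_{k\ge0}g_ky^k .
\]
Comparing coefficients gives
\begin{equation}\label{Geq}
(1-y)G(y)=(1-ry)G(qy).
\end{equation}
We work with formal power series in $s$ and $t$, and $G$ alone means $G(st)$. The following operators act on the variable $s$:
\[
\sU s^h=[h+a]s^{h+1},\quad \sL s^h=[h]s^h,\quad \sD s^h=[h]s^{h-1},\quad \sS s^h=q^hs^h .
\]

\begin{defn}
The $n$th \emph{derivative series} is
\[
F_n=G^{-1}\,(\sU+\sD+\kappa\sL+\alpha f)^n\,G .
\]
\end{defn}

When $t=\kappa=f=0$, this is the definition of $Q_n^{(a)}(s,q)$ in \cite{JV}.

\subsection{Operators}
The bijection of Section~\ref{sec:perm} will reproduce the action of the operators on the series $\phi_p=\omega_pG$, where
\[
\omega_p=\prod_{j=1}^p\frac{s\,[j-1+a]}{1-rq^{j-1}st}.
\]

\begin{lem}\label{action}
For $p\ge0$, with $\phi_{-1}=0$, we have
\begin{align*}
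\sU\phi_p&=\phi_{p+1},\\
\sL\phi_p&=[p]\phi_p+tq^p\phi_{p+1},\\
\sD\phi_p&=[p]\big([p-1+a]\phi_{p-1}+trq^{p-1}\phi_p\big)+tq^p\big([p+a]\phi_p+trq^p\phi_{p+1}\big).
\end{align*}
\end{lem}

\begin{proof}
The $q$-binomial theorem gives $\sum_k(rq^p)_ky^k/(q)_k=G(y)/(ry)_p$. Hence
\[
\sU^pG=\sum_{k\ge0}\frac{(r)_{k+p}}{(1-q)^p(q)_k}\,t^ks^{k+p}=\phi_p,
\]
which proves the first identity. The second follows from this expansion and $[k+p]=[p]+q^p[k]$. For the third, use $\sD=s^{-1}\sL$ together with
\[
s^{-1}\phi_{p+1}=(\alpha+r\sL)\phi_p=[p+a]\phi_p+trq^p\phi_{p+1}.\qedhere
\]
\end{proof}

\subsection{Continued fractions}
Define
\begin{align}
c_h&=[h][h-1+a]\,\frac{s+t+\kappa stq^{h-1}}{1-rstq^{2h-2}},\notag\\
b_h&=\alpha f+\kappa[h]+c_{h+1}-c_h,\label{bh}\\
\lambda_h&=[h][h-1+a]\,
\frac{\theta(sq^{h-1})\,\theta(tq^{h-1})\,(1-stq^{h-1})(1-rstq^{h-2})}
{(1-rstq^{2h-3})(1-rstq^{2h-2})^2(1-rstq^{2h-1})}.\label{lh}
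\end{align}
Factor $\theta(y)=(1-Ay)(1-By)$. Let $p_h(x)$ be the monic Askey--Wilson polynomials with parameters $(t,s,A,B)$, in the variable $x=2\cos\vartheta$. Let $\mathcal L$ be their orthogonality functional, with $\mathcal L(1)=1$, and put
\[
\psi_m(x)=\prod_{j=0}^{m-1}(1-tq^jx+t^2q^{2j}).
\]
We use three facts from \cite{AW}. First, $p_h$ is proportional to
\begin{equation}\label{aw1}
\sum_{m=0}^h\frac{(q^{-h},rstq^{h-1})_m}{(At,Bt,st,q)_m}\,q^m\psi_m(x).
\end{equation}
Secondly, in the recurrence $p_{h+1}=(x-b'_h)p_h-\lambda'_hp_{h-1}$ we have $\lambda'_h=(1-q)^2\lambda_h$. Thirdly, the Askey--Wilson integral gives
\begin{equation}\label{aw2}
\mathcal L(\psi_m)=\frac{(At,Bt,st)_m}{(rst)_m}.
\end{equation}

\begin{prop}\label{frac}
We have
\[
F_n=\mathcal L\left(\Big(\alpha f+\frac{x+\kappa}{1-q}\Big)^n\right),\qquad
\sum_{n\ge0}F_nz^n=\mathfrak J(b_h,\lambda_h).
\]
\end{prop}

\begin{proof}
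Let
\[
M=(1-q)(\sU+\sD+\kappa\sL)-\kappa=s+s^{-1}-s^{-1}\theta(s)\sS .
\]
By \eqref{Geq},
\[
(1-tM+t^2)G(st)=\Big(\big(1-\tfrac ts\big)(1-rst)+\tfrac ts\,\theta(s)\Big)G(qst)=\theta(t)G(qst).
\]
Since $M$ does not involve $t$, we can repeat this with $tq,tq^2,\dots$ in place of $t$. We get
\[
\psi_m(M)G=(At,Bt)_m\,G(q^mst)=\mathcal L(\psi_m)\,G
\]
by \eqref{Geq} and \eqref{aw2}. The $\psi_m$ form a basis of the polynomials, so the first identity follows.

Thus $\sum F_nz^n$ is the $J$-fraction with coefficients $\alpha f+(b'_h+\kappa)/(1-q)$ and $\lambda_h$. Now $b'_0+\dots+b'_{h-1}$ is the sum of the roots of $p_h$. The last two terms of \eqref{aw1} show that this sum is
\[
[h]\left(t+\frac1{tq^{h-1}}-\frac{\theta(tq^{h-1})(1-stq^{h-1})}{tq^{h-1}(1-rstq^{2h-2})}\right)=(1-q)c_h-\kappa[h].
\]
Taking differences gives \eqref{bh}.
\end{proof}

\section{A combinatorial model via affine signed permutations}\label{sec:perm}

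\subsection{Cycles, crossings and curls}
Throughout, $N=n+1$.

\begin{defn}
An \emph{affine signed permutation} is a bijection $\pi$ of $\mathbb Z$ such that $\pi(-x)=-\pi(x)$ and $\pi(x+2N)=\pi(x)+2N$. These form the affine Weyl group of type $C$, which we denote by $\Aff$. They fix all multiples of $N$.

For any other integer $x$, let $\bar x\in\{1,\dots,n\}$ be congruent to $\pm x$ modulo $2N$. Then $\bar\pi(i)=\overline{\pi(i)}$ defines $\bar\pi\in\mathfrak S_n$, and $\cyc(\pi)$ is the number of cycles of $\bar\pi$.

An integer $i\in\{1,\dots,n\}$ is a \emph{valley} if $\pi^{-1}(i)>i<\pi(i)$, a \emph{peak} if $\pi^{-1}(i)<i>\pi(i)$, a \emph{double rise} if $\pi^{-1}(i)<i<\pi(i)$, a \emph{double fall} if $\pi^{-1}(i)>i>\pi(i)$, and a \emph{fixed point} if $\pi(i)=i$. The \emph{type} of $\pi$ records which case holds for each $i$. The last three cases are counted by $\dr(\pi)$, $\df(\pi)$ and $\fix(\pi)$. When none of them occurs, $\pi$ is \emph{cycle-alternating}.
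\end{defn}

\begin{defn}
An \emph{arch} $y\to x$ of $\pi$ is a pair of integers with $y<x=\pi(y)$. We call $y$ its \emph{tail} and $x$ its \emph{head}. The arch is \emph{principal} if $|y|\le n$. Let $\neg(\pi)$ be the number of arches with $y<0<x$, and $\neg'(\pi)$ the number with $y<N<x$.

If $i\in\{1,\dots,n\}$ is not a fixed point, exactly one of $\pm i$ is a tail, and we denote its arch by $A_i$. The head $x$ of $A_i$ satisfies $\bar x=\bar\pi(i)$.
\end{defn}

Only finitely many $\pi$ have a given value of $\neg(\pi)$, since this value bounds the lengths of the arches. We have $\neg'(\pi)=0$ exactly when $\pi$ preserves $[-n,n]$, that is, when $\pi$ is an ordinary signed permutation. In that case $\neg(\pi)$ counts its negative entries.

\begin{defn}
A \emph{crossing} of $\pi$ is a pair $(y,x)$ with $|y|\le n$ and
\[
\pi^{-1}(x)<y<x<\pi(y).
\]
It is a \emph{curl} if $x>0$ and $y\to\pi(y)$ is the first arch of the sequence
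\begin{equation}\label{follow}
A_{\bar x},\quad A_{\bar\pi(\bar x)},\quad A_{\bar\pi^2(\bar x)},\quad\dots
\end{equation}
that is not contained in the interval $[-x,x)$. Let $\cro(\pi)$ and $\cu(\pi)$ count crossings and curls, and put
\[
\w(\pi)=\alpha^{\cyc(\pi)}\,q^{\cro(\pi)-\cu(\pi)}\,r^{\cu(\pi)} .
\]
\end{defn}

So $\cro(\pi)$ counts pairs of intersecting arches up to translation, as Ehrenborg and Readdy \cite{ER} do for juggling patterns. At a curl, the cycle leaving $x$ comes back across the arch by which it arrived. On $\mathcal C_n$, the statistics $\cyc$, $\cro$ and $\neg$ are those of \cite{JV}. Note that $\w(\pi)=\alpha^{\cyc(\pi)}$ if $q=1$, and $\w(\pi)=q^{\cro(\pi)}$ if $\alpha=1$.

\begin{thm}\label{main}
With $b_h$ and $\lambda_h$ as in \eqref{bh} and \eqref{lh}, we have
\[
\sum_{n\ge0}z^n\sum_{\pi\in\Aff}\w(\pi)\,t^{\neg(\pi)}s^{\neg'(\pi)}u^{\dr(\pi)}v^{\df(\pi)}f^{\fix(\pi)}=\mathfrak J(b_h,\lambda_h).
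\]
The inner sum is the Askey--Wilson moment $F_n$ of Proposition~\ref{frac}.
\end{thm}

For example, for $n=2$ there are four cycle-alternating $\pi$ with $\neg(\pi)=\neg'(\pi)=1$:
\[
\begin{array}{c|c|c|c}
\text{principal arches}&\text{crossings}&\text{curls}&\w(\pi)\\\hline
-1\to1,\ \ 2\to4&&&\alpha^2\\
-2\to-1,\ \ 1\to8&(1,2)&(1,2)&\alpha r\\
-2\to5,\ \ 1\to2&(-2,-1)&&\alpha q\\
-2\to2,\ \ 1\to5&(-2,-1),\ (1,2)&&\alpha^2q^2
\end{array}
\]
The weights add up to $2\alpha^2+\alpha(2r+qr-1)$. This is the coefficient of $st$ in $b_0^2+\lambda_1$ for $\kappa=f=0$.

By Proposition~\ref{frac}, the theorem follows by summing the next statement over all types.

\begin{prop}\label{type}
Fix a type $\tau$. Let $X_i$ be $\sU$ if $i$ is a valley, $\sD$ if it is a peak, $\sL$ if it is a double rise or a double fall, and $\alpha$ if it is a fixed point. Then
\[
\sum_{\pi\text{ of type }\tau}\w(\pi)\,t^{\neg(\pi)}s^{\neg'(\pi)}=G^{-1}X_n\cdots X_1G .
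\]
\end{prop}

\subsection{Histories}
We build $\pi$ one arch at a time. The first stage below is a bijection of the kind introduced by Foata and Zeilberger \cite{FZ} and adapted to signed permutations in \cite{JV,CJK}. The idea of weighting a choice by $[a]$ when it closes a cycle, and by an extra $q^{a-1}$ when it goes past the choice that would, comes from the cycle-counting $q$-rook numbers of Ehrenborg, Haglund and Readdy (see \cite{Hag,But}).

Fix the type $\tau$. It determines the sets of tails and heads, which are $2N$-periodic:
\[
\begin{array}{c|cccc}
i&\text{valley}&\text{peak}&\text{double rise}&\text{double fall}\\\hline
\text{tail}&i&-i&i&-i\\
\text{head}&-i&i&i&-i
\end{array}
\]
To give $\pi$ of type $\tau$ is to choose a head $\pi(y)>y$ for each tail $y\in[-n,n]$, in such a way that the chosen heads are pairwise incongruent modulo $2N$. Indeed, the two symmetries of $\pi$ then determine a unique element of $\Aff$, and it has type $\tau$.

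Suppose that some principal arches have been drawn. A tail is \emph{free} if it lies in $[-n,n]$ and its arch has not been drawn. A head is \emph{free} if no drawn arch ends at an integer congruent to it modulo $2N$. For $j=1,2,3,\dots$ we make the following moves, in this order.
\begin{itemize}
\item[(T)] If $j\le n$ and $-j$ is a tail, either \emph{join} it to a free head in the open interval $(-j,j)$, or \emph{pass}.
\item[(H)] If $j$ is a free head, either \emph{join} it to a free tail in $[-j,j)$, or \emph{pass}.
\end{itemize}
A \emph{history} is a sequence of such choices in which every tail of $[-n,n]$ is eventually joined. It is finite, because no head is free afterwards. The moves with $j\le n$ form the \emph{first stage}, and the others form the \emph{second stage}. The heads or tails offered at a move are its \emph{candidates}. A candidate is \emph{skipped} if the move is a pass, or if it lies strictly between the ends of the new arch.

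\begin{lem}\label{bij}
Histories are in bijection with the permutations of type $\tau$. Just before the move {\rm(T)} at $-j$, the drawn arches are the principal arches contained in $(-j,j)$. Just before the move {\rm(H)} at $x$, they are the principal arches contained in $[-x,x)$.
\end{lem}

\begin{proof}
A history produces a permutation by the description above. A principal arch $y\to x$ can be drawn at only one moment: at the move (T) at $y$ if $x<-y$, and at the move (H) at $x$ if $x\ge-y$. So the only possible history of $\pi$ draws each arch at that moment, and passes otherwise. This is allowed, because the heads of principal arches are pairwise incongruent. The last two claims follow from the order of the moves.
\end{proof}

Regard each drawn arch $A_i$ as an edge from $i$ to $\bar\pi(i)$. At the move (H) at $x$, no edge enters $\bar x$ yet, since $x$ is free. So $\bar x$ starts a path, possibly of length zero, which ends at some $i$ whose arch is not drawn. The tail of $A_i$ is called the \emph{partner} of $x$.

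\begin{lem}\label{stats}
In the history of $\pi$:
\begin{enumerate}
\item crossings correspond to skipped candidates, counted over all moves;
\item curls correspond to the moves {\rm(H)} that skip the partner, and cycles to the moves {\rm(H)} that join the partner;
\item the partner of $x$ is a candidate, except when $x\le n$ is a double rise;
\item $\neg'(\pi)$ is the number of moves in the second stage, and $\neg(\pi)$ is the total number of passes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in[-n,n]$ be a tail and $x>y$ a head. We use Lemma~\ref{bij}.

Suppose $x<-y$, and consider the move (T) at $y$. The head $x$ is a candidate if and only if $\pi^{-1}(x)\le y$. It is then skipped if and only if $\pi(y)>x$, since a pass means $\pi(y)\ge-y$. Together these conditions say that $(y,x)$ is a crossing.

Suppose $x\ge-y$. There is a move (H) at $x$ if and only if $\pi^{-1}(x)\le n$, because $x$ fails to be free exactly when a principal arch ends at $x-2Nk$ for some $k\ge1$. The tail $y$ is a candidate if and only if $\pi(y)\ge x$. It is then skipped if and only if $\pi^{-1}(x)<y$, since a pass means $\pi^{-1}(x)<\max(-x,-n)$. Again these conditions say that $(y,x)$ is a crossing.

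(2) At the move (H) at $x$, the partner is the tail of the first arch of \eqref{follow} not contained in $[-x,x)$. This settles the crossings with $x\ge-y$. If $0<x<-y$, the first such arch is some $A_i$ with $i\le x<|y|$, so $(y,x)$ is not a curl.

A move (H) closes a cycle of $\bar\pi$ exactly when it joins the partner. The move (T) at $-j$ never closes a cycle, because even after it no edge enters $j$.

(3) In the second stage all free tails are candidates. For $x\le n$, the drawn arches lie in $[-x,x)$, so the partner lies in $[-x,x]$. It can equal $x$ only if $x$ is a double rise. In that case it does, since $A_x$ is not drawn yet.

(4) By the proof of (1), the moves of the second stage correspond to the heads $x>N$ with $\pi^{-1}(x)\le n$, so there are $\neg'(\pi)$ of them. Let $m_-$ and $m_+$ count the tails in $[-n,-1]$ and in $[1,n]$, and let $m$ count the heads in $[1,n]$. There are $m_-+m+\neg'(\pi)$ moves, and $m_-+m_+$ of them are joins. This leaves $\neg'(\pi)+m-m_+$ passes. Following the number of arches above a point that moves from $0$ to $N$, we see that $\neg'(\pi)=\neg(\pi)+m_+-m$, which proves the claim.
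\end{proof}

\begin{proof}[Proof of Proposition~\ref{type}]
Lemma~\ref{stats} distributes the weight of $\pi$ over the moves, apart from a factor $\alpha$ for each fixed point. Consider a move with $p$ candidates, and leave aside the factor $s$ of the second stage.

Suppose it is a move (T), or a move (H) where the partner is not a candidate. Then the joins have total weight $[p]$ and the pass has weight $tq^p$.

Suppose instead that the partner is the $m$th candidate from the right. Then the joins have total weight
\[
[m-1]+q^{m-1}\big(\alpha+r[p-m]\big)=[p-1+a],
\]
and the pass has weight $trq^{p-1}$. Neither depends on $m$.

Let $p_j$ be the number of free tails in $[-j,j]$ after step $j\le n$. It is also the number of free heads there. If $p_{j-1}=p$, step $j$ goes as follows.
\begin{itemize}
\item At a fixed point, $p_j=p$ with weight $\alpha$.
\item At a valley there is no move, and $p_j=p+1$ with weight $1$.
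\item At a double rise or a double fall there is one move. It gives $p_j=p$ with weight $[p]$, or $p_j=p+1$ with weight $tq^p$.
\item At a peak, the move (T) leaves $p'=p$ free tails in $[-j,j)$ with weight $[p]$, or $p'=p+1$ with weight $tq^p$. Then the move (H) gives $p_j=p'-1$ with weight $[p'-1+a]$, or $p_j=p'$ with weight $trq^{p'-1}$.
\end{itemize}
These are the coefficients in Lemma~\ref{action}. So if $W_p$ is the total weight of the first stages with $p_n=p$, we have $X_n\cdots X_1G=\sum_pW_p\phi_p$.

In the second stage, as long as $j\ge1$ tails are free, we pass any number of times and then join. This has weight
\[
\sum_{k\ge0}(strq^{j-1})^k\,s[j-1+a]=\frac{s[j-1+a]}{1-rq^{j-1}st}.
\]
The second stage therefore has total weight $\omega_p$. The sum over all histories is $\sum_pW_p\omega_p=G^{-1}X_n\cdots X_1G$.
\end{proof}

\subsection{Specializations}
When $s=0$ the second stage is empty, and $(p_0,\dots,p_n)$ is a Motzkin path. Flajolet's correspondence between weighted Motzkin paths and $J$-fractions \cite{Fla} then gives the following bijectively, without Section~\ref{sec:ser}.

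\begin{cor}\label{finite}
The sum in Theorem~\ref{main}, restricted to ordinary signed permutations, is the $J$-fraction with
\begin{align*}
b_h&=\alpha f+\kappa[h]+t\big(q^h[h+a]+rq^{h-1}[h]\big),\\
\lambda_h&=[h][h-1+a]\big(1+\kappa tq^{h-1}+rt^2q^{2h-2}\big).
\end{align*}
In particular, $Q_n^{(a)}(t,q)=\sum_{\pi\in\mathcal C_n}[a]^{\cyc(\pi)}q^{\cro(\pi)+(a-1)\cu(\pi)}t^{\neg(\pi)}$.
\end{cor}

For $\kappa=f=0$, we recover \eqref{jv1} at $q=1$ and \eqref{jv2} at $\alpha=1$. The fraction of \cite{CJK} is the case $(\alpha,u,v,f)=(1,qy,1/y,y)$, with $z$ replaced by $yz$. In the affine case, taking $q=1$ and $\kappa=f=0$ in Theorem~\ref{main} shows that the cycle-alternating elements of $\Aff$ are counted by $Q_n^{(a)}\big(\frac{s+t}{1-st}\big)$.

\begin{rem}
The curls cannot be omitted: the $J$-fraction of $\sum_{\mathcal C_n}a^{\cyc}q^{\cro}t^{\neg}$ does not have polynomial coefficients. The coefficient of $t^n$ in this sum is $\sum_{\mathfrak S_n}a^{\cyc}q^{\mathrm{inv}}$. Replacing $z$ by $z/t$ and letting $t\to\infty$, it is enough to treat this last sequence, for which the obstruction is known \cite{SZ}. To check it, note that the indecomposable permutations of sizes $2$ to $5$ give
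\begin{align*}
\lambda_1&=aq,\qquad \lambda_1b_1=2aq^2+a^2q^3,\\
\lambda_1(b_1^2+\lambda_2)&=4aq^3+5a^2q^4+(2a+a^3)q^5+a^2q^6,\\
\lambda_1(b_1^3+2b_1\lambda_2+b_2\lambda_2)&=8aq^4+16a^2q^5+(10a+8a^3)q^6+O(q^7),
\end{align*}
whence $b_2=2q^2/a+O(q^3)$.
\end{rem}

\begin{rem}
For general $s$, our passage from histories to the $J$-fraction is algebraic. It cannot be replaced by a weight-preserving bijection with Motzkin paths whose steps carry monomial weights. Indeed, for $\alpha=1$ and $\kappa=0$, the coefficient of $st$ in \eqref{lh} at $h=1$ is $q^2+2q-1$, which has a negative term.
\end{rem}

\subsection{The exclusion process}
In the open asymmetric exclusion process, particles on $n$ sites hop to an empty site on their right at rate $1$, and on their left at rate $q\in[0,1)$. They enter and leave site $1$ at rates $\alpha_0>0$ and $\gamma_0\ge0$. They leave and enter site $n$ at rates $\beta_0>0$ and $\delta_0\ge0$. As in \cite{USW}, any such rates can be written
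\[
\alpha_0=\frac{1-q}{(1+t)(1-v)},\quad \gamma_0=vt\alpha_0,\quad
\beta_0=\frac{1-q}{(1+s)(1-u)},\quad \delta_0=us\beta_0,
\]
with $s,t\ge0$ and $0\le u,v<1$. Corteel \cite{Cor} described the stationary law by crossings of permutations when $\alpha_0=\beta_0=1$ and $\gamma_0=\delta_0=0$.

\begin{cor}\label{asep}
Suppose $\gamma_0\delta_0<\alpha_0\beta_0$, and choose $\alpha$ so that $r=uv$. Weight $\Aff$ as in Theorem~\ref{main}, with each fixed point colored black or white, and with its factor $\alpha f$ replaced by $\frac{1-u}{1-q}$ or $\frac{1-v}{1-q}$ respectively. The total weight is finite. For a random colored $\pi$ with these weights, the set of $i\in\{1,\dots,n\}$ that are black or satisfy $\pi(i)>i$ has the stationary law of the set of occupied sites.
\end{cor}

\begin{proof}
The weights are nonnegative and not all zero. The only infinite sums in the proof of Proposition~\ref{type} are geometric series, of ratio at most $uvst=\gamma_0\delta_0/(\alpha_0\beta_0)<1$. The weight of a configuration is the rational function $G^{-1}Y_n\cdots Y_1G$, where $Y_i$ is $\mathsf B$ at an occupied site and $\mathsf W$ at an empty one, with
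\begin{align*}
\mathsf B&=\sU+u\sL+\frac{1-u}{1-q}=\frac{1+s-u(1+vs)\sS}{1-q},\\
\mathsf W&=\sD+v\sL+\frac{1-v}{1-q}=\frac{1}{s(1-q)}\big(1+s-(1+vs)\sS\big).
\end{align*}
From $\sS s=qs\sS$ and \eqref{Geq} we obtain
\[
\mathsf{WB}-q\mathsf{BW}=\mathsf B+\mathsf W,\qquad
(\alpha_0\mathsf W-\gamma_0\mathsf B)G=G,\qquad
\beta_0\mathsf B-\delta_0\mathsf W=1 .
\]
These are the Matrix Ansatz relations of \cite{DEHP}, written from right to left. By that paper, weights that satisfy them are stationary.
\end{proof}

\section{A combinatorial model via links}\label{sec:link}

The definition of a curl depends on an order of reading the arches. We now give a weight that involves no such choice. Links attached to permutations, and their HOMFLY polynomials, also appear in the work of Galashin and Lam on positroid varieties \cite{GL}.

\subsection{Definitions}
The HOMFLY polynomial (see \cite{Jon}) is the invariant $P$ of oriented links that equals $1$ on the unknot and satisfies
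\[
r^{1/2}P(L_+)-r^{-1/2}P(L_-)=(q^{1/2}-q^{-1/2})P(L_0).
\]
Here $L_+$, $L_-$ and $L_0$ differ at one place, where they have a positive crossing, a negative crossing and no crossing. Let $L$ be a plane diagram with writhe $e$ and rotation number $\rho$, where a clockwise circle has $\rho=1$. We put
\[
\langle L\rangle=\alpha\,(qr)^{e/2}(r/q)^{(\rho-1)/2}P(L),\qquad\langle\emptyset\rangle=1 .
\]
This bracket is invariant under the second and third Reidemeister moves, and is multiplicative on split diagrams. It satisfies
\begin{equation}\label{skein}
\langle L_+\rangle-q\langle L_-\rangle=(q-1)\langle L_0\rangle .
\end{equation}
A clockwise circle gives a factor $\alpha$, and a positive kink with a clockwise loop gives a factor $r$.

\begin{defn}
A \emph{core} $\Theta$ is an oriented tangle diagram in a disc, whose boundary is identified clockwise with $\mathbb R/2N\mathbb Z$. Its endpoints are \emph{exits} and \emph{entrances}, and none of them is the base point $0$. We lift them to $\mathbb R$. A \emph{routing} is a bijection $\varphi$ from exits to entrances with $\varphi(y)>y$ and $\varphi(y+2N)=\varphi(y)+2N$. Let $k(\varphi)$ be the number of $y$ with $y<0<\varphi(y)$.

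Draw the arches $y\to\varphi(y)$ in the upper half-plane as graphs of functions, periodically and in general position. At each double point, let the arch that started earlier pass over. Wrapping the half-plane around the disc gives a link diagram $\Theta\cup\varphi$.
\end{defn}

The value $\langle\Theta\cup\varphi\rangle$ does not depend on the graphs. To see this, put the arch starting at $y$ at altitude $\xi-y$ over the abscissa $\xi$. Distinct arches then have distinct altitudes over each abscissa, so linear interpolation between two drawings is an isotopy of links. The rotation number is unchanged. So is the writhe, to which two arches contribute $1$ if their ends interlace and $0$ otherwise.

To a type $\tau$ we attach a core $\Theta_\tau$ without crossings. Take a thin horizontal disc with $0$ at its left end and $N$ at its right end, so that $i$ lies above $-i$. Its exits are the tails and its entrances are the heads. A point that is both is split into an entrance followed by an exit. For each fixed point $i$ draw a small clockwise circle. For every other $i$, draw a short strand from the head in $\{\pm i\}$ to the tail in $\{\pm i\}$.

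The routings of $\Theta_\tau$ are exactly the permutations $\pi$ of type $\tau$, and we write $L_\pi=\Theta_\tau\cup\pi$. This diagram has $\cyc(\pi)$ components and writhe $\cro(\pi)$, and $k(\pi)=\neg(\pi)$.

\begin{thm}\label{homfly}
Proposition~\ref{type} and Theorem~\ref{main} remain true when $\w(\pi)$ is replaced with $\langle L_\pi\rangle$.
\end{thm}

The two weights differ on individual permutations. In the example after Theorem~\ref{main}, the brackets are $\alpha^2$, $\alpha r$, $\alpha r$ and $(q-1)\alpha r+q\alpha^2$, the last link being a Hopf link.

\subsection{Evaluation via symmetrizers}
By \eqref{skein}, the bracket extends linearly to diagrams containing elements of the Hecke algebra. Its generators $T_i$ are the positive crossings, and $T_i^2=(q-1)T_i+q$. Let
\[
e_h=\frac1{[1]\cdots[h]}\sum_{\sigma\in\mathfrak S_h}T_\sigma
\]
be the symmetrizer on $h$ strands. It satisfies the standard identities $e_je_h=e_he_j=e_h$ for $j\le h$, and
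\begin{equation}\label{sym}
[h+1]e_{h+1}=e_h+[h]\,e_hT_he_h .
\end{equation}
By \eqref{sym}, closing the last strand of $[h]e_h$ clockwise gives $(\alpha+r[h-1])e_{h-1}=[h-1+a]e_{h-1}$. So the full clockwise closure of $e_h$ has value $g_h$.

Given a core $\Theta$ and $k\ge0$, we surround $\Theta$ with a clockwise band $\mathcal B_k$ of parallel strands, numbered from the outside. There are $k$ strands at the base point. At an exit a new innermost strand joins the band, and at an entrance the innermost strand leaves it. Between any two consecutive endpoints we insert a symmetrizer on the whole band, and we insert one if there are no endpoints. Finally, each exit carries a factor $[h]$, where $h$ is the number of strands just after it. We set $\mathcal B_k=0$ if the number of strands would become negative. Define
\[
Z(\Theta)=\sum_\varphi\eta^{k(\varphi)}\langle\Theta\cup\varphi\rangle,\qquad
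Z'(\Theta)=\sum_{k\ge0}\eta^k\langle\Theta\cup\mathcal B_k\rangle .
\]
The proof of the next lemma follows the pattern of Gaudin's proof of the thermal Wick theorem \cite{Gau}.

\begin{lem}\label{wick}
For every core, $Z'(\Theta)=G(\eta)Z(\Theta)$.
\end{lem}

\begin{proof}
We show that $Z$ and $Z'$ obey the same two rules.

First, let $\Theta^-$ be obtained by moving the base point counterclockwise across one exit, and across no other endpoint. This lowers $k$ by one, so $Z(\Theta)=\eta Z(\Theta^-)$, and likewise for $Z'$.

Secondly, suppose that an exit $y$ is immediately followed by an entrance $x$, the base point not being between them. Enlarge $\Theta$ to $\Theta^\cap$ by joining $y$ to $x$. Enlarge it to $\Theta^\times$ by a positive crossing that exchanges the two endpoints. We claim that
\begin{equation}\label{exch}
Z(\Theta)=Z(\Theta^\cap)+Z(\Theta^\times),
\end{equation}
and likewise for $Z'$.

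The routings with $\varphi(y)=x$ are those of $\Theta^\cap$. In any other routing, the arch ending at $x$ starts before $y$, and the arch starting at $y$ ends after $x$. We draw their crossing next to the disc and absorb it in the core. This gives each routing of $\Theta^\times$ once, and proves \eqref{exch}.

For $Z'$, suppose the band has $h$ strands before $y$, and apply \eqref{sym} to the element $[h+1]e_{h+1}$ between $y$ and $x$. The term $e_h$ gives the band around $\Theta^\cap$. In the term $[h]e_hT_he_h$ we absorb $T_h$ in the core. This gives the band around $\Theta^\times$, with the correct factor $[h]$. The missing $e_{h-1}$ can be inserted, because $e_h=e_he_{h-1}$ and $e_{h-1}$ commutes with $T_h$. If $h=0$, this term and the band around $\Theta^\times$ both vanish.

Now put $\Delta=Z'-G(\eta)Z$, and use induction on the number $m$ of exits. If $m=0$, then $Z(\Theta)=\langle\Theta\rangle$ and $Z'(\Theta)=\langle\Theta\rangle\sum_kg_k\eta^k$, so $\Delta(\Theta)=0$. If $m\ge1$, the second rule and the induction hypothesis give $\Delta(\Theta)=\Delta(\Theta^\times)$. We may therefore move all entrances before all exits, and then apply the first rule to the last exit. This shows that $\Delta(\Theta)=\eta\,\Delta(\Theta_1)$ for some core $\Theta_1$ with $m$ exits. Repeating the argument, $\Delta(\Theta)$ is divisible by every power of $\eta$, so it is zero.
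\end{proof}

\begin{proof}[Proof of Theorem~\ref{homfly}]
The difference $d=\neg'(\pi)-\neg(\pi)$ is the number of valleys minus the number of peaks, so it depends only on $\tau$. With $\eta=st$, Lemma~\ref{wick} gives
\[
\sum_{\pi\text{ of type }\tau}\langle L_\pi\rangle\,t^{\neg(\pi)}s^{\neg'(\pi)}=s^dZ(\Theta_\tau)=G^{-1}s^dZ'(\Theta_\tau).
\]
Sweep a vertical line across $\Theta_\tau\cup\mathcal B_k$ from left to right. The part on its left starts as $e_k$, and remains a multiple of a symmetrizer. Including the factors at the exits, passing $i$ changes $e_h$ into
\begin{itemize}
\item $[h+1]e_{h+1}$ at a valley, where a new innermost strand appears;
\item $[h-1+a]e_{h-1}$ at a peak, where the last strand of $[h]e_h$ is closed (the result is $0$ if $h=0$);
\item $[h]e_h$ at a double rise or a double fall;
\item $\alpha e_h$ at a fixed point.
\end{itemize}
At the right end, $e_h$ is closed and gives $g_h$, with $h=k+d$. Under the substitution $e_h\mapsto g_hs^h$, the four operations become $\sU$, $\sD$, $\sL$ and $\alpha$. Hence
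\[
s^dZ'(\Theta_\tau)=X_n\cdots X_1\sum_{k\ge0}t^kg_ks^k=X_n\cdots X_1G .
\]
This is Proposition~\ref{type} for the new weight. Summing over types gives Theorem~\ref{main} for it.
\end{proof}

\section*{Conclusion}

Our two models have the same sum on each type, but we have only shown this by computing both sums. One would like a direct argument, which would resolve the links $L_\pi$ by the skein relation and make the curls appear. Another question is to carry the statistics $\cro$ and $\cu$ to snakes, and to define affine snakes counted by $F_n$ for $\kappa=f=0$. Finally, the exclusion process with two species is related to Koornwinder polynomials, and it is natural to ask whether Corollary~\ref{asep} extends to it.

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and J. Wilson, Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials, Mem. Amer. Math. Soc. 54 (1985), no. 319.

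\bibitem{But} F. Butler, Rook theory and cycle-counting permutation statistics, Adv. in Appl. Math. 33 (2004).

\bibitem{Cho} Y. Cho, Positivity and multivariate extensions of two-parameter Askey--Wilson moments, arXiv:2611.30684.

\bibitem{Cor} S. Corteel, Crossings and alignments of permutations, Adv. in Appl. Math. 38 (2007).

\bibitem{CJKK} S. Corteel, B. Jonnadula, J. P. Keating and J. S. Kim, Lecture hall graphs and the Askey scheme, arXiv:2311.12761.

\bibitem{CJK} S. Corteel, M. Josuat-Vergès and J. S. Kim, Combinatorics of the permutation tableaux of type $B$, arXiv:1203.0154.

\bibitem{CSSW} S. Corteel, R. Stanley, D. Stanton and L. Williams, Formulae for Askey--Wilson moments and enumeration of staircase tableaux, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{CW} S. Corteel and L. Williams, Tableaux combinatorics for the asymmetric exclusion process and Askey--Wilson polynomials, Duke Math. J. 159 (2011).

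\bibitem{DS} B. Deb and A. D. Sokal, Continued fractions for cycle-alternating permutations, arXiv:2304.06545.

\bibitem{DEHP} B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, Exact solution of a 1D asymmetric exclusion model using a matrix formulation, J. Phys. A 26 (1993).

\bibitem{ER} R. Ehrenborg and M. Readdy, Juggling and applications to $q$-analogues, Discrete Math. 157 (1996).

\bibitem{ED} C. Enaud and B. Derrida, Large deviation functional of the weakly asymmetric exclusion process, J. Stat. Phys. 114 (2004).

\bibitem{Fla} P. Flajolet, Combinatorial aspects of continued fractions, Discrete Math. 32 (1980).

\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler--Mahonian, Stud. Appl. Math. 83 (1990).

\bibitem{GL} P. Galashin and T. Lam, Positroids, knots, and $q,t$-Catalan numbers, arXiv:2012.09745.

\bibitem{Gau} M. Gaudin, Une démonstration simplifiée du théorème de Wick en mécanique statistique, Nuclear Phys. 15 (1960).

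\bibitem{Hag} J. Haglund, Rook theory and hypergeometric series, Adv. in Appl. Math. 17 (1996).

\bibitem{Jon} V. F. R. Jones, Hecke algebra representations of braid groups and link polynomials, Ann. of Math. 126 (1987).

\bibitem{JV} M. Josuat-Vergès, Enumeration of snakes and cycle-alternating permutations, arXiv:1011.0929.

\bibitem{KS} J. S. Kim and D. Stanton, Moments of Askey--Wilson polynomials, arXiv:1207.3446.

\bibitem{PZ} Q. Pan and J. Zeng, Combinatorics of $(q,y)$-Laguerre polynomials and their moments, arXiv:1901.00907.

\bibitem{SZ} A. D. Sokal and J. Zeng, Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions, Adv. in Appl. Math. 138 (2022).

\bibitem{USW} M. Uchiyama, T. Sasamoto and M. Wadati, Asymmetric simple exclusion process with open boundaries and Askey--Wilson polynomials, J. Phys. A 37 (2004).

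\end{thebibliography}

\end{document}
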